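\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sym}{sym}
\allowdisplaybreaks

\title[Circular Rearrangement and Stochastically Slowest Chains]{Supermodular Circular Rearrangement and Stochastically Slowest Cyclic Birth and Death Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

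\begin{abstract}
We show that the greedy circular arrangement of $n$ real numbers maximizes the sum, over all blocks of $k$ consecutive entries, of any symmetric supermodular function of the block. This extends the inequality of Raposo for products and that of Ivanisvili--Zhang for convex functions of block sums. We then strengthen the statement that the greedy ordering minimizes the speed of a cyclic birth and death chain. With no assumption on the drift, it makes the time needed to cross any number of periods stochastically largest. It also maximizes the variance, and every other cumulant, of the time needed to travel one period.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq 3$ and $\vec p=(p_1,\dots,p_n)\in(0,1)^n$, extended periodically to $\Z$. The \textit{cyclic birth and death chain} $X$ starts at $0$ and moves from $i$ to $i+1$ with probability $p_i$, and to $i-1$ with probability $q_i:=1-p_i$. Its speed $s(\vec p):=\lim_{t}X_t/t$ is positive exactly when
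\[
\gamma:=\prod_{i=1}^n\frac{q_i}{p_i}
\]
is less than $1$. Holmes, Holroyd and Ram\'irez \cite{HHR23} asked which reordering $\vec p_\sigma=(p_{\sigma(1)},\dots,p_{\sigma(n)})$ is the slowest. They reduced the question to one about sums of the following kind.

\begin{definition}
Let $1\le k\le n$, $\Omega\subseteq\R$ and $F:\Omega^k\to\R$. For $\vec x\in\Omega^n$ and $\sigma\in S_n$, with indices modulo $n$, put
\[
P_F(\sigma,\vec x):=\sum_{i=1}^nF\big(x_{\sigma(i+1)},\dots,x_{\sigma(i+k)}\big).
\]
We write $P_k$ when $F(\vec y)=y_1\cdots y_k$. The greedy permutation is $\sigma_g:=(1,3,5,\dots,6,4,2)$.
\end{definition}

The conjecture of \cite{HHR23}, that $\sigma_g$ maximizes every $P_k$ when $\vec x$ is positive and monotone, was proved by Raposo \cite{Rap26} and by Ivanisvili and Zhang \cite{IZ26}. The second paper gives the following more general form of the inequality.

\begin{theorem}[\cite{Rap26,IZ26}]\label{ThmKnown}
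If $x_1\le\dots\le x_n$ and $F(\vec y)=\varphi(y_1+\dots+y_k)$ with $\varphi$ convex, then $P_F(\sigma,\vec x)\le P_F(\sigma_g,\vec x)$ for all $\sigma\in S_n$. Consequently, if $p_1\ge\dots\ge p_n$ and $\gamma<1$, then $s(\vec p_{\sigma_g})\le s(\vec p_\sigma)$.
\end{theorem}

We improve both assertions. Recall that $F$ is \textit{supermodular} if
\[
F(\vec a)+F(\vec b)\le F(\vec a\vee\vec b)+F(\vec a\wedge\vec b),
\]
where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. It is \textit{strictly} supermodular if the inequality is strict for incomparable $\vec a$ and $\vec b$.

\begin{theorem}[Supermodular circular rearrangement inequality]\label{ThmSuper}
Let $1\le k\le n$, let $F:\Omega^k\to\R$ be symmetric and supermodular, and let $x_1\le\dots\le x_n$ belong to $\Omega$. Then
\[
P_F(\sigma,\vec x)\le P_F(\sigma_g,\vec x)\qquad\text{for all }\sigma\in S_n.
\]
If $F$ is strictly supermodular, $2\le k\le n-2$ and the $x_i$ are distinct, then equality holds only when $\vec x_\sigma$ is a rotation or a reflection of $\vec x_{\sigma_g}$.
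\end{theorem}

The case $k=2$ goes back to \cite{Sup57,Abr67}. Symmetry cannot be dropped, as $F(\vec y)=y_1y_3$ with $k=3$ and $n=4$ shows. The class of functions is strictly larger than the one generated by Theorem \ref{ThmKnown} through changes of variable, sums and limits. Indeed, for $k=4$ every function $\varphi(\sum_i g(y_i))$ with $\varphi$ convex satisfies
\[
F(0,0,3,3)+F(1,1,1,1)\ge 2F(0,1,1,3).
\]
The third elementary symmetric polynomial is supermodular on $[0,\infty)^4$ and violates this inequality.

The speed only records the mean time needed to cross a period. Our main result compares the whole distribution of this time. Define
\[
\tau(\vec p):=\min\{t:|X_t|=n\},\qquad T_\ell(\vec p):=\inf\{t:X_t=\ell n\}\in[0,\infty]\quad(\ell\in\Z).
\]

\begin{theorem}[Greedy is stochastically slowest]\label{ThmStoch}
Let $p_1\ge\dots\ge p_n$, with $\gamma$ arbitrary, and let $\sigma\in S_n$. Then
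\[
\PP\big(\tau(\vec p_\sigma)>t\big)\le\PP\big(\tau(\vec p_{\sigma_g})>t\big)\qquad\text{for all }t\ge0.
\]
Unless $\vec p_\sigma$ is a rotation or a reflection of $\vec p_{\sigma_g}$, the inequality is strict for all $t\ge2n-2$. Moreover, the two chains can be coupled so that, almost surely,
\[
T_\ell(\vec p_\sigma)\le T_\ell(\vec p_{\sigma_g})\qquad\text{for all }\ell\in\Z.
\]
\end{theorem}

When $\gamma<1$ we have $s=\lim_{\ell\to\infty}\ell n/T_\ell$, so this contains the comparison of speeds. It also has a consequence for walks on a segment. The law of $\tau$ is invariant under rotations of $\vec p$ (Lemma \ref{LemGF}), so we may place $p_1$ at the origin and let $p_1\to1$. We find that the \textit{pendulum arrangement} stochastically maximizes the escape time of a walk on $\{0,\dots,n\}$ reflected at $0$. Cassel, Mannor and Tennenholtz \cite{CMT20} proved that it maximizes the mean.

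Stochastic domination does not compare fluctuations, but these are extremal as well.

\begin{theorem}[Greedy has the largest cumulants]\label{ThmCum}
Let $p_1\ge\dots\ge p_n$ and $k\ge1$. The $k$-th cumulant of $\tau(\vec p_\sigma)$ is maximized by $\sigma=\sigma_g$. If $\gamma<1$, the same holds for $T_\ell(\vec p_\sigma)$ for every $\ell\ge1$.
\end{theorem}

The proofs rest on polarization, an exact formula for its effect on a transfer matrix, and eigenvalue inequalities.

Polarization is classical \cite{BT76}. It was used on the discrete circle in \cite{Pru98} and for supermodular integrands in \cite{BH06}. Our short proof of Theorem \ref{ThmSuper} pairs each block with its mirror image, as is done in \cite{CMT20} for products on a segment.

The other two theorems need more, since the law of $\tau$ is not given by a sum over blocks. Its generating function is essentially the reciprocal of the partition function of an Ising ring. We fold the ring along the axis of a polarization and obtain the identity \eqref{eqMain}, in which each term is a product of one factor from the old environment and one from the new. Cauchy interlacing then yields Theorem \ref{ThmStoch}. A determinantal form of the same computation, together with an inequality for Schatten norms, yields Theorem \ref{ThmCum}.

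\begin{remark}
Two natural strengthenings of Theorem \ref{ThmStoch} are false. First, it does not extend to incomplete periods. From a uniformly chosen starting site in $\{1,\dots,n\}$, the probability of advancing $k$ sites in $k$ steps is $P_k(\sigma,\vec p)/n$. For distinct $p_i$ and $2\le k\le n-2$ the greedy ordering strictly maximizes it, by Theorem \ref{ThmSuper} applied to $\vec q$ and $F(\vec y)=\prod_i(1-y_i)$. Second, stochastic order cannot be replaced by likelihood ratio order. The probability $\PP(\tau=n)=\prod_i p_i+\prod_i q_i$ does not depend on $\sigma$, and a monotone likelihood ratio that starts at $1$ forces the two laws to agree. We do not know whether the intermediate hazard rate order holds.
\end{remark}

\section{Proof of Theorem \ref{ThmSuper}}

We regard the set of positions $\Z_n$ as a subset of the circle $\R/n\Z$, with its usual distance $d$. A reflection $r(i)=c-i$, with $c\in\Z$, fixes two antipodal points of the circle and exchanges the two open half circles between them. Note that
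\begin{equation}\label{eqDist}
d(u,u')<d(u,r(u'))\quad\text{whenever $u$ and $u'$ lie in the same open half circle.}
\end{equation}

\begin{definition}
Let $\cH$ be one of the two open half circles. The polarization of $\vec y\in\R^{\Z_n}$ is the vector $\vec y\,'$ given by
\[
y'_i=\max(y_i,y_{r(i)}),\qquad y'_{r(i)}=\min(y_i,y_{r(i)})\qquad(i\in\cH\cap\Z_n),
\]
and by $y'_i=y_i$ when $r(i)=i$. It is proper if $y_i-y_{r(i)}$ takes both positive and negative values on $\cH\cap\Z_n$.
\end{definition}

A polarization that is not proper either fixes $\vec y$ or reflects it.

\begin{lemma}\label{LemSort}
If $x_1\le\dots\le x_n$ and $\sigma\in S_n$, then finitely many polarizations transform $\vec x_\sigma$ into $\vec x_{\sigma_g}$.
\end{lemma}

\begin{proof}
Put $d_i:=d(3/4,i)=(2\sigma_g(i)-1)/4$. If an arrangement $\vec y$ of $\vec x$ differs from $\vec x_{\sigma_g}$, there are $i,j$ with $d_i>d_j$ and $y_i<y_j$. Take the reflection with $c=i+j$. It does not fix $3/4$, and we let $\cH$ be the half circle not containing $3/4$. By \eqref{eqDist}, a position $l$ lies in $\cH$ if and only if $d_l>d_{r(l)}$. Hence the polarization exchanges $y_i$ and $y_j$, and each exchange that it makes strictly increases $\sum_ld_ly_l$. There are finitely many arrangements, so the procedure ends at $\vec x_{\sigma_g}$.
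\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSuper}]
The case $k=n$ is trivial, so let $k<n$. By Lemma \ref{LemSort}, it suffices for the inequality to show that a polarization $\vec y\mapsto\vec y\,'$ does not decrease the sum.

A block of $k$ consecutive positions has the form $W=\{i:d(u,i)\le(k-1)/2\}$, where $u$ is its midpoint. If $r(u)=u$, the polarization permutes the entries of $W$ and its term does not change. The other blocks come in pairs $W,r(W)$ with $u\in\cH$, and for these \eqref{eqDist} gives $W\setminus r(W)\subseteq\cH$. The set $W\cap r(W)$ is invariant under $r$, so it carries the same list $\vec c$ of values, up to order, in $\vec y$ and in $\vec y\,'$. Let $\vec a=(y_i)_{i\in W\setminus r(W)}$ and $\vec b=(y_{r(i)})_{i\in W\setminus r(W)}$. As $F$ is symmetric, the contributions of the pair before and after the polarization are the two sides of
\begin{equation}\label{eqPair}
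F(\vec c,\vec a)+F(\vec c,\vec b)\le F(\vec c,\vec a\vee\vec b)+F(\vec c,\vec a\wedge\vec b).
\end{equation}
This proves the inequality.

Now assume the additional hypotheses, and that $\vec x_\sigma$ is not a rotation or a reflection of $\vec x_{\sigma_g}$. Then one of the polarizations is proper. The entries are distinct, so $y_l-y_{r(l)}$ has opposite signs at two adjacent positions $i,i+1\in\cH$. Since $2\le k\le n-2$, some block $W$ contains $i$ and $i+1$ and avoids $r(i)$ and $r(i+1)$. For this block $\vec a$ and $\vec b$ are incomparable, and \eqref{eqPair} is strict.
\end{proof}

\section{Proof of Theorem \ref{ThmStoch}}

Let $0<z<1$, $w:=z^2$, $\kappa:=\sqrt{1-w}$ and $h_i:=\frac12\log(p_i/q_i)$. With rows and columns indexed by $+$ and $-$, define
\[
K:=\begin{pmatrix}1&\kappa\\ \kappa&1\end{pmatrix},\qquad
D_i:=\begin{pmatrix}e^{h_i}&0\\0&e^{-h_i}\end{pmatrix},\qquad
\Theta:=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
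\]
For $\eps\in\{\pm1\}^{\Z_n}$, let $\nu(\eps)$ be the number of $i$ with $(\eps_i,\eps_{i+1})=(+,-)$. This is half the number of sign changes of $\eps$, and therefore
\begin{equation}\label{eqZ}
Z(w):=\tr(D_1KD_2K\cdots D_nK)=\sum_{\eps}(1-w)^{\nu(\eps)}e^{\sum_ih_i\eps_i}.
\end{equation}
Thus $Z$ is a polynomial of degree $\lfloor n/2\rfloor$, positive on $[0,1]$ and invariant under rotations and reflections of $\vec p$. The value $Z(1)=\gamma^{1/2}+\gamma^{-1/2}$ does not depend on the ordering.

\begin{lemma}\label{LemGF}
We have $\EE[z^\tau;X_\tau=\pm n]=z^n\gamma^{\mp1/2}/Z(z^2)$. In particular, $\tau$ and $X_\tau$ are independent and $\PP(X_\tau=n)=1/(1+\gamma)$.
\end{lemma}

The independence is known in enzyme kinetics as the generalized Haldane equality; see for example \cite{Ge09}.

\begin{proof}
The equation $f(i)=z\big(p_if(i+1)+q_if(i-1)\big)$ says that $(f(i+1),f(i))^T=A_i(f(i),f(i-1))^T$, where
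\[
A_i=\frac1{zp_i}\begin{pmatrix}1&-zq_i\\zp_i&0\end{pmatrix}=\frac{e^{-h_i}}{z}\,UD_iV,\quad
U=\begin{pmatrix}1&\kappa\\z&0\end{pmatrix},\quad
V=\begin{pmatrix}1&0\\1/\kappa&-z/\kappa\end{pmatrix}.
\]
Since $VU=K$, the matrix $A_n\cdots A_1$ has trace $z^{-n}\gamma^{1/2}Z(z^2)$, and its determinant is $\gamma$. By periodicity and the Cayley--Hamilton theorem, every solution on $\Z$ satisfies
\[
f(n)+\gamma f(-n)=z^{-n}\gamma^{1/2}Z(z^2)f(0).
\]
The function $f(i)=\EE[z^\tau;X_\tau=\pm n\mid X_0=i]$, defined for $|i|\le n$, solves the equation for $|i|<n$. It therefore extends to a solution on $\Z$, and the formula follows.
\end{proof}

From now on a prime refers to the environment obtained by applying one polarization to $\vec q$. It never denotes a derivative. The main step is the following.

\begin{lemma}\label{LemKey}
The Taylor coefficients at $w=0$ of
\[
\frac{Z'(w)-Z(w)}{(1-w)Z(w)Z'(w)}
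\]
are nonnegative. If the polarization is proper, those of order at least $\lfloor n/2\rfloor-1$ are positive.
\end{lemma}

Let us first see how the theorem follows from it.

\begin{proof}[Proof of Theorem \ref{ThmStoch}]
By Lemma \ref{LemGF}, the nonnegative integer $Y:=(\tau-n)/2$ has generating function $Z(1)/Z(w)$. As $Z'(1)=Z(1)$,
\[
\sum_{t\ge0}\big(\PP(Y'>t)-\PP(Y>t)\big)w^t=Z(1)\,\frac{Z'(w)-Z(w)}{(1-w)Z(w)Z'(w)}.
\]
By Lemma \ref{LemKey}, a polarization does not decrease $\PP(\tau>t)$, and a proper one strictly increases it for $t\ge2n-2$. Lemma \ref{LemSort}, applied to $\vec q$, gives the first two assertions.

For the coupling, cut the trajectory each time it reaches a multiple of $n$ different from the last one visited. The pieces are independent and identically distributed up to translation. The duration of a piece has the law of $\tau$. Its displacement $\pm n$ is independent of the duration and has a law that does not depend on the ordering. We may therefore give the two chains the same displacements, couple the durations so that the greedy one is always at least as long, and fill in each piece according to its conditional law. Then $T_\ell$ is the total duration of the same number of pieces in both chains, or is infinite in both.
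\end{proof}

The proof of Lemma \ref{LemKey} requires two preparations. The first is spectral. Let $S$ be the unitary matrix indexed by $\Z_n$ whose nonzero entries are $S_{i,i+1}=\omega:=e^{\pi\sqrt{-1}/(2n)}$. Put $\mathsf c:=\diag(\sqrt{p_i})$ and $\mathsf d:=\diag(\sqrt{q_i})$, and consider the Hermitian matrices
\[
J:=\mathsf cS\mathsf d+\mathsf dS^*\mathsf c,\qquad\tilde J:=\mathsf dS\mathsf c+\mathsf cS^*\mathsf d.
\]
We write $J_A$ for the principal submatrix on $A\subseteq\Z_n$, and $1$ for any identity matrix. Empty determinants equal $1$. For an arc $I=(i+1,\dots,i+k)$ with $0\le k\le n-2$, put
\[
M_I:=KD_{i+1}K\cdots D_{i+k}K,
\]
so that $M_\emptyset=K$. The symbol $\doteq$ means equality up to a positive factor independent of $w$.

\begin{lemma}\label{LemSpec}
We have $Z\doteq\det(1-zJ)=\det(1-z\tilde J)$ and
\[
(M_I)_{-+}\doteq\kappa\det(1-zJ_I),\qquad(M_I)_{+-}\doteq\kappa\det(1-z\tilde J_I).
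\]
All the matrices $J_A$ and $\tilde J_A$ have spectrum symmetric about $0$ and contained in $(-1,1)$. If $|A|\le n-2$, then $\det(1-zJ_A)/Z$ and $\det(1-z\tilde J_A)/Z$ are functions of $w$ whose Taylor coefficients, both at $w=0$ and at $w=1$, are all positive.
\end{lemma}

\begin{proof}
Take independent signs with $\PP(\eps_i=+)=p_i$. By \eqref{eqZ},
\[
Z\doteq\EE\prod_{i\in\Z_n}\big(1-w\mathbf 1_{\{\eps_i=+,\,\eps_{i+1}=-\}}\big)=\sum_{\mathcal M}\prod_{(i,i+1)\in\mathcal M}(-wp_iq_{i+1}),
\]
where $\mathcal M$ ranges over the matchings of the cycle. This is also the Leibniz expansion of $\det(1-zJ)$, because the two $n$-cycles cancel: $\omega^n+\bar\omega^n=0$.

Similarly, $(M_I)_{-+}$ is a sum over the sign sequences on $I$, preceded by $-$ and followed by $+$. Such a sequence has $2\nu_I+1$ sign changes, where $\nu_I$ counts the patterns $(+,-)$ inside $I$. Hence $(M_I)_{-+}/\kappa$ is a positive multiple of the sum over the matchings of $I$, which is $\det(1-zJ_I)$. Counting the patterns $(-,+)$ instead gives the formulas for $\tilde J$.

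For every $A$, the polynomial $\det(1-zJ_A)$ is a sum over matchings and so is even in $z$. Thus the spectrum is symmetric and
\[
\det(1-zJ_A)=\prod_{j=1}^{\lfloor n/2\rfloor}(1-\lambda_j^Aw),
\]
where $\lambda_1^A\ge\lambda_2^A\ge\cdots$ are the squares of the positive eigenvalues, padded with zeros. Write $\lambda_j$ when $A=\Z_n$. Since $Z$ has degree $\lfloor n/2\rfloor$ and no zero in $[0,1]$, we have $0<\lambda_j<1$. Cauchy interlacing gives $\lambda_j^A\le\lambda_j$. If $|A|\le n-2$, this is strict for $j=\lfloor n/2\rfloor$, because then $\lambda_j^A=0$. The last assertion now follows from
\[
\frac{\det(1-zJ_A)}{\det(1-zJ)}=\prod_j\Big(1+(\lambda_j-\lambda_j^A)\frac{w}{1-\lambda_jw}\Big).
\]
The same argument applies to $\tilde J$.
\end{proof}

The second preparation is to fold the ring. Fix $r$ and $\cH$, and rotate so that the positions in $\cH$ are $1,\dots,m$, where $m\le\lfloor n/2\rfloor$. Write $\bar j:=r(j)$ and $\delta_j:=h_{\bar j}-h_j$. The polarization preserves $h_j+h_{\bar j}$ and replaces $\delta_j$ by $\delta_j'=|\delta_j|$. A superscript $0$ refers to the symmetric environment $h_i^0:=(h_i+h_{r(i)})/2$, which is the same before and after the polarization.

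Going around the circle in the positive direction, let $I_j$ be the arc strictly between $\bar j$ and $j$, and let $O_j$ be the arc strictly between $j$ and $\bar j$. Put $M_j:=M_{I_j}$ and $N_j:=M_{O_j}^T$. Then
\begin{equation}\label{eqRec}
M_{j+1}=KD_{\bar j}M_jD_jK,\quad N_{j-1}=KD_{\bar j}N_jD_jK,\quad Z=\tr(D_{\bar j}M_jD_jN_j^T).
\end{equation}
Each of $I_1$ and $O_m$ is empty or consists of a fixed point of $r$. Hence $M_1=M_1^0$ and $N_m=N_m^0$ are symmetric, and so are all the $M_j^0$ and $N_j^0$.

\begin{definition}
Let $a$ be the row vector and $b$ the column vector with entries $a_j:=\tr(\Theta M_j)$ and $b_j:=\tr(\Theta N_j)$, for $1\le j\le m$. For $i<j$ put $L_{ij}:=KD^0_{j-1}K\cdots D^0_{i+1}K$, so that $L_{i,i+1}=K$. Let $E$ and $\Gamma$ be the upper triangular $m\times m$ matrices with $E_{jj}:=0$, $\Gamma_{jj}:=\cosh\delta_j-1$ and, for $i<j$,
\[
E_{ij}:=\tfrac12\tr(L_{ij}\Theta L_{ij}^T\Theta),\qquad
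\Gamma_{ij}:=w^{j-i}\sinh\delta_i\sinh\delta_j\prod_{i<l<j}\cosh\delta_l.
\]
\end{definition}

\begin{lemma}\label{LemFold}
We have $a^0=a(1-\Gamma E)$, $b^0=(1-E\Gamma)b$ and
\[
Z-Z^0=\tfrac12\,a\Gamma b^0=\tfrac12\,a^0\Gamma b.
\]
\end{lemma}

\begin{proof}
Write $\sym(M):=(M+M^T)/2$ and $\alpha_j:=(M_j)_{+-}-(M_j)_{-+}$. The maps $M\mapsto D_{\bar j}MD_j$ and $M\mapsto D_j^0MD_j^0$ act in the same way on the diagonal entries. The first multiplies $M_{+-}$ by $e^{\delta_j}$ and $M_{-+}$ by $e^{-\delta_j}$, while the second fixes these two entries. The map $M\mapsto KMK$ commutes with transposition and multiplies antisymmetric matrices by $\det K=w$. Therefore
\[
\alpha_1=0,\qquad\alpha_{j+1}=w(\alpha_j\cosh\delta_j+a_j\sinh\delta_j),
\]
and, with $\xi_j:=a_j(\cosh\delta_j-1)+\alpha_j\sinh\delta_j$,
\begin{equation}\label{eqSym}
\sym(D_{\bar j}M_jD_j)=D_j^0\sym(M_j)D_j^0+\tfrac12\xi_j\Theta.
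\end{equation}
Solving the recursion for $\alpha_j$ shows that $\xi_j=(a\Gamma)_j$. From \eqref{eqRec} and \eqref{eqSym} we obtain, by induction on $j$,
\begin{equation}\label{eqDuh}
\sym(M_j)=M_j^0+\tfrac12\sum_{i<j}(a\Gamma)_i\,L_{ij}\Theta L_{ij}^T.
\end{equation}
Taking the trace against $\Theta$ gives $a=a^0+a\Gamma E$.

As $N_m$ is symmetric, $Z=\tr(\sym(D_{\bar m}M_mD_m)N_m)$. Insert \eqref{eqSym} and \eqref{eqDuh} with $j=m$, and use $N_i^0=L_{im}^TD_m^0N_mD_m^0L_{im}$ for $i<m$. The result is $Z=Z^0+\frac12\sum_{i\le m}(a\Gamma)_ib_i^0$.

The matrices $N_j$ satisfy the same recursion, run downwards from the symmetric matrix $N_m$. The same computation gives
\[
\sym(N_i)=N_i^0+\tfrac12\sum_{j>i}(\Gamma b)_j\,L_{ij}^T\Theta L_{ij},
\]
and then $b=b^0+E\Gamma b$ and $Z=Z^0+\frac12a^0\Gamma b$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemKey}]
The two environments share $Z^0$, $a^0$, $b^0$ and $E$. Applying Lemma \ref{LemFold} to both gives
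\begin{align*}
2(Z-Z^0)&=a\Gamma b^0=a\Gamma(1-E\Gamma')b',\\
2(Z'-Z^0)&=a^0\Gamma'b'=a(1-\Gamma E)\Gamma'b'.
\end{align*}
On subtracting, the terms containing $E$ cancel:
\begin{equation}\label{eqMain}
Z'-Z=\tfrac12\,a(\Gamma'-\Gamma)b'.
\end{equation}
The diagonals of $\Gamma$ and $\Gamma'$ agree. For $i<j$ we have $\Gamma'_{ij}-\Gamma_{ij}=c_{ij}w^{j-i}$, where the constant $c_{ij}$ is positive if $\delta_i\delta_j<0$ and zero otherwise. Since $\kappa^2=1-w$,
\[
\frac{Z'-Z}{(1-w)ZZ'}=\frac12\sum_{i<j}c_{ij}\,w^{j-i}\,\frac{a_i}{\kappa Z}\,\frac{b'_j}{\kappa Z'}.
\]
Now $a_i$ is the sum of the two off-diagonal entries of $M_{I_i}$. By Lemma \ref{LemSpec}, all Taylor coefficients of $a_i/(\kappa Z)$ at $0$ are positive. The same lemma in the polarized environment gives this for $b_j'/(\kappa Z')$. Finally, for a proper polarization some $c_{ij}$ is positive, and $j-i\le\lfloor n/2\rfloor-1$.
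\end{proof}

\section{Proof of Theorem \ref{ThmCum}}

We keep the notation of the previous section and put $v:=w-1=-\kappa^2$. Denote by $\cA$ the set of functions that are analytic at $v=0$ and have nonnegative Taylor coefficients there. It contains $w$ and is closed under sums, products and exponentials.

\begin{lemma}\label{LemLog}
For every polarization, $\log(Z/Z')\in\cA$.
\end{lemma}

As before, we deduce the theorem first.

\begin{proof}[Proof of Theorem \ref{ThmCum}]
By Lemmas \ref{LemGF} and \ref{LemSpec}, for $\theta$ near $0$,
\[
\Lambda(\theta):=\log\EE e^{\theta\tau}=n\theta+\log\frac{Z(1)}{Z(e^{2\theta})}=n\theta+\sum_j\log\frac{1-\lambda_j}{1-\lambda_je^{2\theta}}.
\]
A polarization adds to $\Lambda$ the function $\log(Z/Z')$ evaluated at $v=e^{2\theta}-1$. By Lemma \ref{LemLog} this has nonnegative Taylor coefficients in $\theta$. Lemma \ref{LemSort} gives the claim for $\tau$.

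Now let $\gamma<1$ and $u:=1/(1+\gamma)>1/2$. The time $T_\ell$ is a sum of $\mathcal N$ independent copies of $\tau$. Here $\mathcal N$ is the hitting time of $\ell$ by an independent simple random walk that steps to the right with probability $u$. So the cumulant generating function of $T_\ell$ is $\Lambda_{\mathcal N}\circ\Lambda$, where $\Lambda_{\mathcal N}$ does not depend on the ordering. We have $\EE z^{\mathcal N}=\big(uz\,C(u(1-u)z^2)\big)^\ell$, where $C$ is the Catalan generating function, and $\log C(x)=\sum_{k\ge1}\binom{2k}{k}\frac{x^k}{2k}$. Hence $\Lambda_{\mathcal N}$ has nonnegative Taylor coefficients, and so does $\Lambda$ by the formula above. Increasing the coefficients of $\Lambda$ therefore cannot decrease those of $\Lambda_{\mathcal N}\circ\Lambda$.
\end{proof}

To prove Lemma \ref{LemLog} we need a property of the correlations of the Ising ring \eqref{eqZ}. Write
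\[
\langle f\rangle:=\frac1Z\sum_\eps f(\eps)(1-w)^{\nu(\eps)}e^{\sum_ih_i\eps_i}.
\]

\begin{lemma}\label{LemCorr}
In every environment, $\langle\eps_x\eps_y\rangle\in\cA$ for all distinct $x,y\in\Z_n$.
\end{lemma}

\begin{proof}
We have $\eps_x\eps_y=1-2\cdot\mathbf 1_{\{\eps_x=+,\eps_y=-\}}-2\cdot\mathbf 1_{\{\eps_y=+,\eps_x=-\}}$. By the symmetry between $x$ and $y$, it suffices to prove $-\langle\mathbf 1_{\{\eps_x=+,\eps_y=-\}}\rangle\in\cA$. Let $I$ be the arc strictly between $x$ and $y$, and $O$ the arc strictly between $y$ and $x$. By Lemma \ref{LemSpec},
\[
-\langle\mathbf 1_{\{\eps_x=+,\eps_y=-\}}\rangle\doteq-\frac{(M_I)_{+-}(M_O)_{-+}}{Z}\doteq vR(w),
\]
where
\[
R(w):=\frac{\det(1-z\tilde J_I)\det(1-zJ_O)}{\det(1-zJ)}.
\]
For a Hermitian matrix $B$ with symmetric spectrum in $(-1,1)$, put $\phi(B):=B(1-B^2)^{-1/2}$. Then $\det(1-zB)^2=\det(1-wB^2)\doteq\det(1-v\phi(B)^2)$. In terms of the Schatten norms $\|B\|_{2k}:=(\tr(BB^*)^k)^{1/2k}$, this gives
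\begin{equation}\label{eqR}
\log\frac{R(w)}{R(1)}=\sum_{k\ge1}\frac{v^k}{2k}\Big(\|\phi(J)\|_{2k}^{2k}-\|\phi(J_O)\|_{2k}^{2k}-\|\phi(\tilde J_I)\|_{2k}^{2k}\Big).
\end{equation}
As $R(1)>0$, it is enough to show that these coefficients are nonnegative.

Put $G:=\mathsf cS\mathsf c-\mathsf dS^*\mathsf d$. Since $\mathsf c^2+\mathsf d^2=1$, the matrix
\[
\begin{pmatrix}J&G\\G^*&-\tilde J\end{pmatrix}
=\begin{pmatrix}\mathsf c&\mathsf d\\-\mathsf d&\mathsf c\end{pmatrix}
\begin{pmatrix}0&S\\S^*&0\end{pmatrix}
\begin{pmatrix}\mathsf c&-\mathsf d\\\mathsf d&\mathsf c\end{pmatrix}
\]
squares to the identity. Thus $GG^*=1-J^2$, $G^*G=1-\tilde J^2$ and $JG=G\tilde J$. In particular $G$ is invertible, and $W:=J(G^*)^{-1}$ satisfies
\[
WW^*=\phi(J)^2,\qquad WG^*=J,\qquad W^*G=\tilde J.
\]

Denote by $W_{A_1,A_2}$ the block with rows in $A_1$ and columns in $A_2$. The matrix $G$ only links neighboring positions, and no position of $I$ is a neighbor of one in $O$. So $B:=(G^*)_{I^c,O}$ satisfies
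\[
J_O=W_{O,I^c}B,\qquad B^*B=(GG^*)_O=1-(J^2)_O\le1-(J_O)^2.
\]
Hence $\phi(J_O)$ is the product of $W_{O,I^c}$ and the contraction $B(1-(J_O)^2)^{-1/2}$, which gives $\|\phi(J_O)\|_{2k}\le\|W_{O,I^c}\|_{2k}$. In the same way, $\tilde J_I=(W^*)_{I,O^c}G_{O^c,I}$ gives $\|\phi(\tilde J_I)\|_{2k}\le\|W_{O^c,I}\|_{2k}$.

The blocks $W_{O,I^c}$ and $W_{O^c,I}$ occupy complementary rows and complementary columns. Let $\Sigma_1$ and $\Sigma_2$ be the diagonal matrices equal to $1$ on $O$ and on $I^c$ respectively, and to $-1$ elsewhere. Then $\frac12(W+\Sigma_1W\Sigma_2)$ consists of these two blocks and zeros. By the triangle inequality,
\[
\|W_{O,I^c}\|_{2k}^{2k}+\|W_{O^c,I}\|_{2k}^{2k}=\big\|\tfrac12(W+\Sigma_1W\Sigma_2)\big\|_{2k}^{2k}\le\|W\|_{2k}^{2k}=\|\phi(J)\|_{2k}^{2k}.
\]
So the coefficients in \eqref{eqR} are nonnegative.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemLog}]
The matrix $\Gamma E$ is strictly upper triangular, so $\det(1-\Gamma E)=1$. Lemma \ref{LemFold} and the determinant formula for a rank one perturbation give
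\begin{equation}\label{eqDet}
\frac Z{Z^0}=1+\frac{a^0(1-\Gamma E)^{-1}\Gamma b^0}{2Z^0}=\det(1-\Gamma H),\qquad H:=E-\frac{b^0a^0}{2Z^0}.
\end{equation}
Likewise $Z'/Z^0=\det(1-\Gamma'H)$, with the same $H$. We claim that every entry of $H$ lies in $\cA$.

Suppose first that $i\ge j$, so that $E_{ij}=0$. The arcs $I_j$ and $O_i$ are disjoint and not adjacent, and the matrices $M_j^0$ and $N_i^0$ are symmetric. By Lemma \ref{LemSpec},
\begin{equation}\label{eqLower}
H_{ij}=-\frac{b_i^0a_j^0}{2Z^0}\doteq v\,\frac{\det(1-zJ^0_{I_j\cup O_i})}{Z^0}\in\cA.
\end{equation}

Suppose now that $i<j$. Put $L:=L_{ij}$, and let $\beta(A,B):=\tr(LAL^TB)$ for symmetric $2\times2$ matrices. For $A=D_i^0M_i^0D_i^0$ and $B=D_j^0N_j^0D_j^0$ we have $Z^0=\beta(A,B)$, $a_j^0=\beta(A,\Theta)$ and $b_i^0=\beta(\Theta,B)$. Thus
\begin{equation}\label{eqBeta}
2Z^0H_{ij}=\beta(\Theta,\Theta)\beta(A,B)-\beta(A,\Theta)\beta(\Theta,B).
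\end{equation}
The right side is bilinear in $(A,B)$ and vanishes when either argument is $\Theta$. So only the diagonal entries of $A$ and $B$ contribute. For signs $\eta,\zeta$ and the coordinate projections $\Pi_\eta,\Pi_\zeta$ we have
\begin{gather*}
\beta(\Pi_\eta,\Pi_\zeta)=L_{\zeta,\eta}^2,\qquad
\beta(\Theta,\Theta)=2(L_{\zeta,\eta}L_{-\zeta,-\eta}+L_{-\zeta,\eta}L_{\zeta,-\eta}),\\
\beta(\Pi_\eta,\Theta)=2L_{\zeta,\eta}L_{-\zeta,\eta},\qquad
\beta(\Theta,\Pi_\zeta)=2L_{\zeta,\eta}L_{\zeta,-\eta}.
\end{gather*}
At $(\Pi_\eta,\Pi_\zeta)$ the right side of \eqref{eqBeta} therefore equals $2\eta\zeta L_{\zeta,\eta}^2\det L$, and $\det L=w^{j-i}$. Moreover, $A_{\eta,\eta}L_{\zeta,\eta}^2B_{\zeta,\zeta}$ is the contribution to $Z^0$ of the configurations with $\eps_i=\eps_{\bar i}=\eta$ and $\eps_j=\eps_{\bar j}=\zeta$. Consequently
\[
H_{ij}=\frac{w^{j-i}}{Z^0}\sum_{\eta,\zeta}\eta\zeta\,A_{\eta,\eta}L_{\zeta,\eta}^2B_{\zeta,\zeta}
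=\frac{w^{j-i}}4\big\langle(\eps_i+\eps_{\bar i})(\eps_j+\eps_{\bar j})\big\rangle^0.
\]
This lies in $\cA$ by Lemma \ref{LemCorr}, which proves the claim.

By \eqref{eqLower}, both $\Gamma H$ and $\Gamma'H$ are strictly upper triangular at $v=0$. Their spectral radii are thus below $1/2$ for small complex $v$, and \eqref{eqDet} gives the uniformly convergent expansion
\[
\log\frac Z{Z'}=\sum_{k\ge1}\frac1k\Big(\tr(\Gamma'H)^k-\tr(\Gamma H)^k\Big).
\]
The entries of $\Gamma'$ lie in $\cA$, and $\Gamma_{ij}=\pm\Gamma'_{ij}$. Hence $\tr(\Gamma'H)^k$ is a sum of products of elements of $\cA$, and $\tr(\Gamma H)^k$ is the same sum with some of the signs reversed. Each difference lies in $\cA$, and so does $\log(Z/Z')$.
\end{proof}

\end{document}
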